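\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Survival and criticality of hierarchical contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the contact process on the hierarchical group $\Omega_N$, where a site sends infection to distance $k$ at a total rate proportional to $\alpha_k$. We prove that the process survives for some positive recovery rate if and only if $\sum_k N^{-k}\log(1/b_k)<\infty$, where $b_k=\sum_{j>k}\alpha_j$. This closes the gap between the conditions of Athreya and Swart. We then show that the \emph{critical} process can survive; it does so, for example, if $\alpha_k=\exp(-k^p)$ with $p>2$. If $b_{k+1}/b_k$ is bounded away from zero, the critical process dies out. It also dies out on $\Z^d$ when the rates are of order $|x-y|^{-d-\gamma}$ with $0<\gamma<1$. The proofs combine a cascade of random sets with the equilibria of nested blocks under immigration.
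\end{abstract}

\noindent{\bf Mathematics Subject Classifications (2020):} Primary 60K35; Secondary 82C22, 82C26.

\medskip
\noindent{\bf Key words:} Contact process, hierarchical group, discontinuous phase transition, cascade, long-range infection.

\tableofcontents

\section{Introduction}

The fate of a contact process is decided by a competition between recovery and infection. Recovery eventually empties every finite region, so the infection can persist only by reaching new regions in time. For finite range processes on $\Z^d$ two facts about this competition are classical. First, the process survives when the recovery rate is small enough. Second, it dies out at the critical recovery rate \cite{BG,BGr}. Extinction at criticality has also been proved on nonamenable groups \cite{Sw}.

We examine both facts in a \emph{hierarchical} geography, in which $N$ sites form a block of level $1$, $N$ such blocks form a block of level $2$, and so on. Here even the first fact can fail. Athreya and Swart \cite{AS} showed that there is no survival phase if the infection rates decay extremely fast with the distance, and that there is one under a more restrictive condition. They left a gap between the two conditions. Theorem \ref{T1} gives the exact criterion, for every $N$ and with no regularity assumption on the rates.

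The second fact can fail too. Theorem \ref{T2} shows that for a large class of rates the process survives at its critical point, so that the survival probability has a jump. To our knowledge this is the first such example among contact processes with translation invariant summable rates. Jumps of this kind are known in equilibrium models \cite{Dy,AN}. For rates that decay like a power of the block size the critical process dies out (Theorem \ref{T3}), and the same proof applies to heavy-tailed rates on $\Z^d$ (Theorem \ref{T4}).

The method has parallels in the study of branching populations by Dawson, Gorostiza and Wakolbinger \cite{DGW}, which builds on \cite{DG}. There each block is in equilibrium with the immigration from the surrounding block. The block densities are generated by a cascade of independent subordinators and form a backward martingale, which has an entrance law from infinity when the fluctuations added at the different levels are summable. We also work level by level, with $N$ fixed. A step of our cascade deletes entire blocks at random, and the quantity that has to be summable is the loss caused by the deletions. The equilibria with immigration supply both a starting point for the cascade and the matching bound in the opposite direction.

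\section{Overview}

\subsection{Contact processes in a hierarchical geography}

\subsubsection{The hierarchical group}
Fix $N\ge2$. The group $\Omega_N$ consists of the sequences $x=(x_1,x_2,\ldots)$ in $\{0,\ldots,N-1\}$ with finitely many nonzero entries, added componentwise mod $N$. Put $|x|=\max\{i:x_i\ne0\}$ and $|0|=0$. A ball of radius $k$ for the ultrametric $|x-y|$ is called a \emph{$k$-block}. It has $N^k$ sites, and $B_k$ denotes the one that contains $0$. Given $\alpha_k\ge0$ with $\sum_{k\ge1}\alpha_k<\infty$, let
\begin{equation}\label{rates}
a(x,y)=\alpha_{|x-y|}N^{-|x-y|}\quad(x\ne y),\qquad b_k=\sum_{j>k}\alpha_j .
\end{equation}
For each $x\in B_k$ we then have $\sum_{y\notin B_k}a(x,y)=(1-1/N)b_k$.

\subsubsection{Survival and the critical recovery rate}
Consider translation invariant rates $a(x,y)$ on $\Omega_N$ or $\Z^d$, with $a(x,x)=0$ and $\bar a=\sum_y a(0,y)<\infty$. We use the graphical representation \cite{Li}. Arrows from $x$ to $y$ occur at rate $a(x,y)$, and recoveries occur at each site at rate $\delta>0$. A \emph{path} runs forward in time, may follow arrows, and avoids recoveries. The contact process $\xi^A_t$ is the set of sites reached at time $t$ by paths from $A\times\{0\}$. If only paths inside a finite set $D$ are allowed we write $\xi^{A,D}_t$. Put
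\[
\theta(\delta)=P(\xi^{0}_t\ne\emptyset\mbox{ for all }t),\qquad
\delta_c=\sup\{\delta>0:\theta(\delta)>0\},
\]
with $\sup\emptyset=0$. The function $\theta$ is nonincreasing. Also $\E|\xi^x_t|\le e^{(\bar a-\delta)t}$, so that $\delta_c\le\bar a$.

\subsection{Existence of a survival phase}

The following is the previously known result. It is not used in our proofs.

\begin{proposition}\label{PAS}\cite{AS}
Consider the rates (\ref{rates}).

a) If $\liminf_k N^{-k}\log b_k=-\infty$, then $\delta_c=0$.

b) Let $N'=N$ if $N$ is a power of $2$, and $1<N'<N$ otherwise. If $\sum_{k\ge m}(N')^{-k}\log\alpha_k>-\infty$ for some $m$, then $\delta_c>0$.
\end{proposition}

\begin{theorem}\label{T1} (Criterion for survival)
For the rates (\ref{rates}), $\delta_c>0$ if and only if all $b_k$ are positive and
\begin{equation}\label{crit}
\sum_{k\ge0}N^{-k}\log(1/b_k)<\infty .
\end{equation}
\end{theorem}

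\begin{remark}\rm
a) Writing $\log(b_0/b_k)$ as a sum of nonnegative increments and exchanging the summations shows that (\ref{crit}) is equivalent to
\begin{equation}\label{crit2}
\sum_{k\ge0}N^{-k}\log(b_k/b_{k+1})<\infty .
\end{equation}

b) For $\alpha_k=\exp(-N^k/k^s)$ the theorem gives $\delta_c>0$ exactly when $s>1$. Proposition \ref{PAS} does not decide any $s\in[0,1]$, and it decides no $s\ge0$ unless $N$ is a power of $2$.
\end{remark}

\subsection{Behavior at the critical point}

\begin{theorem}\label{T2} (Survival at criticality)
Consider the rates (\ref{rates}). Assume that (\ref{crit}) holds, that all $\alpha_k$ are positive, and that
\begin{equation}\label{fast}
\alpha_{k+1}\le N^{-9Nk}\alpha_k\quad\mbox{for all large }k .
\end{equation}
Then $\delta_c>0$ and $\theta(\delta_c)>0$.
\end{theorem}

The assumptions hold for $\alpha_k=\exp(-k^p)$ with $p>2$, and for $\alpha_k=\exp(-\vartheta^k)$ with $1<\vartheta<N$.

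\begin{theorem}\label{T3} (Extinction at criticality)
Consider the rates (\ref{rates}). If all $b_k$ are positive and $\inf_k b_{k+1}/b_k>0$, then $\delta_c>0$ and $\theta(\delta_c)=0$.
\end{theorem}

This covers $\alpha_k=q^k$ for every $q\in(0,1)$. In the Euclidean counterpart below, $|\cdot|$ is the maximum norm and the rates need not be symmetric.

\begin{theorem}\label{T4}
Let $d\ge1$ and $0<\gamma<1$. Consider translation invariant rates on $\Z^d$ such that, for some constant $K$,
\begin{equation}\label{eucl}
K^{-1}|x-y|^{-d-\gamma}\le a(x,y)\le K|x-y|^{-d-\gamma},\qquad x\ne y .
\end{equation}
Then $\delta_c>0$ and $\theta(\delta_c)=0$.
\end{theorem}

\begin{remark}\rm
a) Theorems \ref{T3} and \ref{T4} are analogues of the results of \cite{KMT} and \cite{Be} on long-range percolation. The block construction of \cite{BG} has been adapted to infinite range under fast decay of the rates \cite{BN}. We do not use that construction.

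b) We do not determine $\theta(\delta_c)$ for the rates lying between Theorems \ref{T2} and \ref{T3}; section \ref{picture} contains a conjecture. Our proof of Theorem \ref{T4} does not extend to $\gamma\ge1$.
\end{remark}

The sufficiency of (\ref{crit}) is obtained from the cascade in section \ref{suff}, and its necessity from a recursion for block equilibria in section \ref{rec}. Theorems \ref{T3} and \ref{T4} are proved in section \ref{ext} by starting the cascade from a block equilibrium. Theorem \ref{T2} is proved in section \ref{surv}, using the recursion and the merging estimate of section \ref{merge}.

\section{A cascade of random sets}

In this section we prove survival by constructing a random set whose avoidance function is almost superharmonic for the contact process. This way of proving survival goes back to Holley and Liggett \cite{HL}. Our set is built level by level, and the deletion of blocks plays a role similar to that of the random coarse-graining in \cite{AS}.

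\subsection{Avoidance functions}

For a finite set $D$, the generator of $\xi^{\cdot,D}$ is
\[
G_Df(A)=\delta\sum_{x\in A}\big[f(A\setminus\{x\})-f(A)\big]+\sum_{x\in A,\,y\in D}a(x,y)\big[f(A\cup\{y\})-f(A)\big].
\]
Let $C$ be a random subset of $D$. All the random sets below are empty with positive probability, so for $A\subset D$ we can define
\[
\Psi(A)=P(C\cap A=\emptyset),\qquad \rho(A)=|D|^{-1}\,\E\big[\,|C|\;\big|\;C\cap A=\emptyset\big].
\]
We call $\Psi$ the \emph{avoidance function} of $C$. It is decreasing, $\Psi(\emptyset)=1$, and
\begin{equation}\label{incr}
\sum_{y\in D}\big[\Psi(A)-\Psi(A\cup\{y\})\big]=|D|\,\Psi(A)\rho(A).
\end{equation}

\begin{lemma}\label{Lsurv}
Let $v>0$. Suppose that for each $\kappa>0$ there are a finite set $D$ and a random set $C\subset D$ such that $\E|C|\ge v|D|$ and $G_D\Psi(A)\le\kappa|A|$ for all $A\subset D$. Then $\theta(\delta)\ge v$.
\end{lemma}

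\begin{proof}
For $x\in D$, Dynkin's formula gives
\[
P(\xi^0_t=\emptyset)\le P(\xi^{x,D}_t=\emptyset)\le\E\Psi(\xi^{x,D}_t)\le\Psi(\{x\})+\kappa te^{\bar at}.
\]
The average of $\Psi(\{x\})$ over $x\in D$ is at most $1-v$. Let $\kappa\to0$ and then $t\to\infty$.
\end{proof}

\subsection{One step of the cascade}\label{step}

Let $|D|=n$, and let $D'$ be the union of $M\ge2$ disjoint translates $D_1,\ldots,D_M$ of $D$. We say that the translates are \emph{coupled with strength $R$} if there is a symmetric nonnegative matrix $(\pi_{ij})$, with zero diagonal and all row sums equal to $R$, such that
\[
a(x,y)\ge\pi_{ij}/n\quad\mbox{for }x\in D_j,\ y\in D_i .
\]
For $k<l$ the $k$-blocks in $B_l$ are coupled with strength
\begin{equation}\label{strength}
R=(1-1/N)(b_k-b_l)\ge(b_k-b_l)/2 .
\end{equation}

Given $C\subset D$ and $\eps\ge0$, place independent copies of $C$ in $D_1,\ldots,D_M$, and delete each copy independently with probability $\eps/(1+\eps)$. Call the resulting set $C'$. For $A\subset D'$ let $A_i$ be $A\cap D_i$, translated to $D$. The avoidance function of $C'$ is
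\[
\Psi'(A)=\prod_{i=1}^M\frac{\eps+\Psi(A_i)}{1+\eps}.
\]
Put $\sigma_i=\Psi(A_i)/(\eps+\Psi(A_i))$ and $\rho_i=\rho(A_i)$. A transition of the contact process changes only one factor of $\Psi'$. We separate the transitions inside the $D_i$ from the infections between them, and apply (\ref{incr}) to the latter. This gives
\begin{equation}\label{basic}
\frac{G_{D'}\Psi'(A)}{\Psi'(A)}\le\sum_i\frac{G_D\Psi(A_i)}{\eps+\Psi(A_i)}-\sum_{i,j}\sigma_i\rho_i\pi_{ij}|A_j| .
\end{equation}
The next two subsections use this inequality in different ways.

\subsection{A cascade with summable losses}\label{suff}

\begin{definition}
A random set $C\subset D$ is \emph{$(\lambda,v)$-admissible} if, for all $A\subset D$,
\[
\mbox{(i) }G_D\Psi(A)\le\lambda|A|\Psi(A),\qquad
\mbox{(ii) }\E e^{-|C|}\le e^{-v|D|},\qquad
\mbox{(iii) }\Psi(A)\ge e^{-|A|}.
\]
\end{definition}

Property (ii) implies $v\le1$ and, by Jensen's inequality, $\E|C|\ge v|D|$.

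\begin{lemma}\label{Ldense}
In the setting of section \ref{step}, let $C$ be $(\lambda,v)$-admissible.

a) If $\eps=0$, then $C'$ is $(\lambda,v)$-admissible.

b) Let $1/n\le u\le v/4$ and $\lambda\le uvR/8$. If $\eps=e^{-(v-2u)n}$, then $C'$ is $(\lambda e^{-un},v-3u)$-admissible.
\end{lemma}

\begin{proof}
Part a) follows from independence and (\ref{basic}). In b), property (iii) holds because $(\eps+\Psi)/(1+\eps)\ge\Psi$. Property (ii) holds because each $D_i$ contributes a factor of at most $\eps+e^{-vn}\le2\eps\le e^{-(v-3u)n}$.

It remains to prove (i). By (ii) and Jensen's inequality,
\[
e^{-vn}\ge\E\big[e^{-|C|};\,C\cap A_i=\emptyset\big]\ge\Psi(A_i)e^{-n\rho_i},
\]
and therefore $\rho_i\ge v+n^{-1}\log\Psi(A_i)$. Call $i$ \emph{saturated} if $\Psi(A_i)<e^{-(v-u)n}$, and \emph{sparse} if $|A_i|\le vn/2$. If $i$ is saturated, then $\sigma_i\le\Psi(A_i)/\eps\le e^{-un}$. If it is not saturated, then $\rho_i\ge u$. If $i$ is sparse, then (iii) gives $\Psi(A_i)\ge e^{-vn/2}\ge\eps$, so that $\sigma_i\ge1/2$ and $\rho_i\ge v/2$.

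Let $\Gamma$ be the double sum in (\ref{basic}), and consider its row and column sums
\[
\Gamma_i'=\sigma_i\rho_i\sum_j\pi_{ij}|A_j|,\qquad\Gamma_i''=|A_i|\sum_j\sigma_j\rho_j\pi_{ij}.
\]
Then $\sum_i(\Gamma_i'+\Gamma_i'')=2\Gamma$. Fix an unsaturated $i$. If the sparse indices $j$ carry at least half of the weight $\sum_j\pi_{ij}=R$, then $\Gamma_i''\ge|A_i|vR/8$. Otherwise $\Gamma_i'\ge\sigma_iu(R/2)(vn/2)$. Since $u\le1/2$, $\sigma_i\le 1$ and $|A_i|\le n$, in both cases
\[
\Gamma_i'+\Gamma_i''\ge\sigma_i|A_i|\,uvR/4\ge2\lambda\sigma_i|A_i| .
\]
Hence $\Gamma\ge\lambda\sum_{i\ \rm unsaturated}\sigma_i|A_i|$. By (i) for $C$, the first sum in (\ref{basic}) is at most $\lambda\sum_i\sigma_i|A_i|$. The right hand side of (\ref{basic}) is thus at most
\[
\lambda\sum_{i\ \rm saturated}\sigma_i|A_i|\le\lambda e^{-un}|A| ,
\]
which is (i) for $C'$.
\end{proof}

\begin{proposition}\label{Psuff}
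Assume (\ref{crit2}), and choose $k_0$ such that
\[
\sum_{k\ge k_0}N^{-k}\big(3+\log(b_k/b_{k+1})\big)\le1/24 .
\]
Then $\theta(\delta)\ge1/4$ for all $\delta\le2^{-15}b_{k_0}$.
\end{proposition}

\begin{proof}
Let $k_{i+1}$ be the least $l$ with $b_l\le b_{k_i}/2$. Put $\ell_i=k_{i+1}-1$ if $b_{k_{i+1}}\le b_{k_i}/4$, and $\ell_i=k_i$ otherwise. In either case $k_i\le\ell_i<k_{i+1}$ and
\begin{equation}\label{levels}
b_{\ell_i}-b_{k_{i+1}}\ge\frac{b_{k_i}}4,\qquad\frac{b_{k_i}}{b_{k_{i+1}}}\le\frac{4b_{\ell_i}}{b_{\ell_i+1}} .
\end{equation}
For $i\ge0$ define
\[
u_i=\frac{2^{-i}}{48}+N^{-\ell_i}\Big(1+\log\frac{b_{k_i}}{b_{k_{i+1}}}\Big),\qquad
v_i=\frac12-3\sum_{j<i}u_j,\qquad\lambda_i=2^{-i-14}b_{k_i}.
\]
The $\ell_i$ are distinct, so (\ref{levels}) and the choice of $k_0$ give $\sum_iu_i\le1/12$ and $u_i\le1/16$. In particular $v_i\ge1/4$ and $u_i\le v_i/4$.

We show by induction that $B_{k_i}$ carries a $(\lambda_i,v_i)$-admissible set. For $i=0$, include each site independently with probability $1-e^{-1}$. Then $\Psi(A)=e^{-|A|}$, which satisfies (iii), and (i) holds because $(e-1)\delta\le\lambda_0$. Property (ii) holds because $2e^{-1}-e^{-2}\le e^{-1/2}$.

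Given the set in $B_{k_i}$, Lemma \ref{Ldense} a) provides a $(\lambda_i,v_i)$-admissible set in $B_{\ell_i}$. By (\ref{strength}) and (\ref{levels}), the $\ell_i$-blocks in $B_{k_{i+1}}$ are coupled with strength $R\ge b_{k_i}/8$. Hence
\[
u_iv_iR/8\ge2^{-i}b_{k_i}/12288\ge\lambda_i ,
\]
and Lemma \ref{Ldense} b) applies with $n=N^{\ell_i}$ and $u=u_i$. Since
\[
\lambda_ie^{-u_in}\le\lambda_ie^{-1}b_{k_{i+1}}/b_{k_i}\le\lambda_{i+1},
\]
the induction is complete. Now $\lambda_i\to0$, and Lemma \ref{Lsurv} gives $\theta(\delta)\ge1/4$.
\end{proof}

\subsection{A finite-size criterion}

The sets to be used at the critical point need not satisfy (iii). For them we need a second estimate, with a smaller gain per step.

\begin{lemma}\label{Lfat}
In the setting of section \ref{step}, let $0<\eps\le1/32$ and $r>0$. Suppose that
\[
G_D\Psi(A)\le\kappa|A|\ \mbox{ for all }A,\qquad P(|C|<rn)\le\eps,\qquad0\le\kappa\le\eps rR/3 .
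\]
Then $G_{D'}\Psi'(A)\le3\eps\kappa|A|$ for all $A\subset D'$, and $P(|C'|<rMn/2)\le\eps/2$.
\end{lemma}

\begin{proof}
By (\ref{basic}),
\[
G_{D'}\Psi'(A)\le\sum_j|A_j|\,\Psi'(A)\Big[\frac{\kappa}{\eps+\Psi(A_j)}-\sum_i\sigma_i\rho_i\pi_{ij}\Big].
\]
If $\Psi(A_i)\ge2\eps$, then $\sigma_i\ge2/3$. Moreover $|C|\ge rn$ with probability at least $1/2$ given $C\cap A_i=\emptyset$, so $\rho_i\ge r/2$. If this is the case for all $i\ne j$, the bracket is at most $\kappa/\eps-rR/3\le0$. Otherwise some factor of $\Psi'(A)$ with index $i\neq j$ is at most $3\eps$, and then $\Psi'(A)/(\eps+\Psi(A_j))\le3\eps$. This proves the first claim.

Let $X$ be the number of $i$ with $|C'\cap D_i|<rn$. These events are independent and have probability at most $2\eps$, so $\E X(X-1)\le4\eps^2M(M-1)$. If $|C'|<rMn/2$, then $X\ge(M+1)/2$. By Markov's inequality this has probability at most $16\eps^2\le\eps/2$.
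\end{proof}

\begin{proposition}\label{Pfinite}
Let $q\in(0,1]$ and $R,r>0$. Let $D^{(0)},D^{(1)},\ldots$ be finite sets such that $D^{(i+1)}$ is a disjoint union of at least two translates of $D^{(i)}$, coupled with strength at least $Rq^i$. Put
\[
\eps=q/32,\qquad\kappa=\eps rR/3 .
\]
If some random set $C\subset D^{(0)}$ satisfies $G_{D^{(0)}}\Psi(A)\le\kappa|A|$ for all $A$ and $P(|C|<r|D^{(0)}|)\le\eps$, then $\theta(\delta)>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lfat} repeatedly with $\eps_i=2^{-i}\eps$, $r_i=2^{-i}r$ and $\kappa_i=(q/4)^i\kappa$. This is possible because $\kappa_i=\eps_ir_iRq^i/3$ and $3\eps_i\le q/4$. The $i$-th step divides the mean density of the random set by $1+\eps_i$, so the mean densities stay above $r(1-\eps)e^{-2\eps}$. Lemma \ref{Lsurv} completes the proof.
\end{proof}

\section{Blocks in equilibrium with immigration}

We now replace the surroundings of a block by a constant flow of immigrants. Spontaneous infection of this kind is also the ``external field'' of \cite{AJ}. We show that the resulting equilibria are dense when the process survives, and we compare the equilibria of two successive levels.

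\subsection{The equilibrium set}

For a finite set $D$ and $A\subset D$ let
\[
Z^A_D=\int_0^\infty|\xi^{A,D}_t|\,dt .
\]
Add to the graphical representation independent \emph{marks} at rate $\lambda>0$ at each site. Let $C_{D,\lambda}$ be the set of $x\in D$ for which some path in $D$ from $(x,0)$ meets a mark. Its avoidance function satisfies
\begin{equation}\label{FK}
\Psi_{D,\lambda}(A)=\E e^{-\lambda Z^A_D},\qquad G_D\Psi_{D,\lambda}(A)=\lambda|A|\Psi_{D,\lambda}(A)\le\lambda|A| ,
\end{equation}
and its law depends continuously on $\delta>0$ (Lemma \ref{Acont}).

If the rates are symmetric, we can reverse time and the arrows. This shows that $C_{D,\lambda}$ has the equilibrium law of the contact process on $D$ in which each site is also infected spontaneously at rate $\lambda$.

\subsection{The density of the equilibrium set}

Let $V$ be the set of sites $x$ for which $\xi^x$ survives. For finite $D\ni0$, the total intensity of the arrows by which $\xi^{0,D}$ tries to leave $D$ is
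\[
\Lambda_D=\int_0^\infty\sum_{x\in\xi^{0,D}_t}\ \sum_{y\notin D}a(x,y)\,dt .
\]
As in \cite{BG}, the martingale convergence theorem shows that a surviving process makes many such attempts.

\begin{lemma}\label{Lexit}
If the finite sets $D_m$ increase to the whole group, then
\[
\E\big[e^{-\Lambda_{D_m}};\,0\in V\big]\to0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_m$ be generated by the recoveries in $D_m$ and the arrows with both ends in $D_m$. Let $E_m$ be the event that $\xi^0$ never leaves $D_m$. Then $P(E_m|\mathcal F_m)=e^{-\Lambda_{D_m}}$. A process confined to a finite set dies out a.s., so $e^{-\Lambda_{D_m}}\le P(0\notin V|\mathcal F_m)$. The right hand side converges in $L^1$ to the indicator of $\{0\notin V\}$.
\end{proof}

\begin{proposition}\label{Pdense}
Assume $\theta=\theta(\delta)>0$ and fix $c>0$. Then
\[
P\big(|C_{D,\lambda}|<\theta|D|/2\big)\to0
\]
in each of the following cases.

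a) The rates are (\ref{rates}), $D=B_k$, $\lambda=cb_k$, and $k\to\infty$.

b) The rates satisfy (\ref{eucl}) with $0<\gamma<1$, $D$ is a cube of side $L$, $\lambda=cL^{-\gamma}$, and $L\to\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{Alln}, $|V\cap D|/|D|\to\theta$ in probability. It therefore suffices to show that
\begin{equation}\label{missed}
\frac{\E|(V\cap D)\setminus C_{D,\lambda}|}{|D|}=\frac1{|D|}\sum_{x\in D}\E\big[e^{-\lambda Z^x_D};\,x\in V\big]\to0 .
\end{equation}
In case a) all the terms are equal and $\Lambda_{B_k}=(1-1/N)b_kZ^0_{B_k}$. So (\ref{missed}) follows from Lemma \ref{Lexit}.

In case b) let $Q_m=[-m,m]^d\cap\Z^d$. For $x\in Q_m$,
\[
\sum_{y\notin Q_m}a(x,y)\le K_1(m+1-|x|)^{-\gamma},
\]
with $K_1$ independent of $m$ and $x$. For $m\le L$ we have $\xi_t^{0,Q_m}\subset\xi_t^{0,Q_L}$. Summing over $m$ and using $\gamma<1$, we get
\[
\frac1L\sum_{m=1}^L\Lambda_{Q_m}\le\frac{K_1}L\,Z^0_{Q_L}\sum_{j=1}^{L+1}j^{-\gamma}\le K_2L^{-\gamma}Z^0_{Q_L}.
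\]
By Jensen's inequality and Lemma \ref{Lexit},
\[
\E\big[\exp(-K_2L^{-\gamma}Z^0_{Q_L});\,0\in V\big]\le\frac1L\sum_{m=1}^L\E\big[e^{-\Lambda_{Q_m}};\,0\in V\big]\to0 .
\]
Thus $L^{-\gamma}Z^0_{Q_L}\to\infty$ in probability on $\{0\in V\}$. For fixed $\eta>0$, the terms of (\ref{missed}) with $x+Q_{\lfloor\eta L\rfloor}\subset D$ therefore tend to zero uniformly. The other terms make up a fraction of at most $2d\eta$. Let $\eta\to0$.
\end{proof}

\subsection{A recursion between successive levels}\label{rec}

We return to the rates (\ref{rates}) and assume that all $b_k$ are positive. The odds that $B_k$ is occupied in equilibrium are
\[
O_k(\lambda)=\frac1{P(C_{B_k,\lambda}=\emptyset)}-1 .
\]
We put $w_k=O_k(2b_k)$. By (\ref{FK}),
\begin{equation}\label{wk}
(1+w_k)^{-1}=\E\exp\big(-2b_kZ^{B_k}_{B_k}\big).
\end{equation}

\begin{lemma}\label{Lrec}
For every $\delta>0$ and $k\ge0$,
\begin{equation}\label{recursion}
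w_{k+1}\le\frac{2b_{k+1}}{b_k}\,(1+w_k)^N .
\end{equation}
If $\theta(\delta)>0$, then $w_k\to\infty$.
\end{lemma}

\begin{proof}
The process on $B_k$ with spontaneous infection stays in $\emptyset$ for a mean time $1/(\lambda N^k)$ and then jumps to a singleton. Let $m_k(\lambda)$ be the mean time it takes to return from there to $\emptyset$. By the renewal theorem, $O_k(\lambda)=\lambda N^km_k(\lambda)$. The function $m_k$ is nondecreasing by the monotone coupling, so $O_k(\lambda)/\lambda$ is nondecreasing in $\lambda$.

In $B_{k+1}$, each site receives arrows from the other $k$-blocks at total rate at most $\alpha_{k+1}$. Treating all these arrows as spontaneous infections enlarges the process and makes the $N$ sub-blocks independent. Hence
\[
1+O_{k+1}(\lambda)\le\big(1+O_k(\lambda+\alpha_{k+1})\big)^N .
\]
Take $\lambda=b_k+b_{k+1}$. Then $\lambda\ge2b_{k+1}$ and $\lambda+\alpha_{k+1}=2b_k$, so
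\[
w_{k+1}\le\frac{2b_{k+1}}{\lambda}\,O_{k+1}(\lambda)\le\frac{2b_{k+1}}{b_k}(1+w_k)^N .
\]
Finally, the probability that $\xi^{B_k}$ never leaves $B_k$ is $\E\exp(-(1-1/N)b_kZ^{B_k}_{B_k})$. With (\ref{wk}) this gives $(1+w_k)^{-1}\le P(V\cap B_k=\emptyset)$, which tends to zero by Lemma \ref{Alln} if $\theta(\delta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Sufficiency is Proposition \ref{Psuff}. Conversely, let $\theta(\delta)>0$ for some $\delta>0$. All $b_k$ are positive, since otherwise the process would be confined to a block. By Lemma \ref{Lrec} there is an $m$ with $w_k\ge1$ for $k\ge m$. For these $k$ we have $1+w_{k+1}\le2w_{k+1}$, so (\ref{recursion}) gives
\[
N^{-k-1}\log\frac{b_k}{b_{k+1}}\le N^{-k-1}\log4+N^{-k}\log(1+w_k)-N^{-k-1}\log(1+w_{k+1}).
\]
Summing over $k\ge m$ yields (\ref{crit2}), because the last two terms telescope and $w_m<\infty$.
\end{proof}

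\section{The critical process}

In this section we decide whether the interval $\{\delta>0:\theta(\delta)>0\}$ contains its right endpoint. Under the assumptions of Theorems \ref{T3} and \ref{T4}, survival can be verified in one finite block and is therefore an open condition. Under (\ref{fast}), it is the failure of the bounds required by Lemma \ref{Lrec} that can be detected in a finite block.

\subsection{Extinction at criticality}\label{ext}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
We have $\delta_c>0$, by Theorem \ref{T1} in the first case and by comparison with the nearest neighbor process in the second. We now choose the sets in Proposition \ref{Pfinite}.

On $\Omega_N$, start from any level $k_0=k$. Let $k_{i+1}$ be the least $l$ with $b_l\le b_{k_i}/2$, and put $D^{(i)}=B_{k_i}$. With $q=\frac12\inf_jb_{j+1}/b_j$ we have $b_{k_{i+1}}\ge qb_{k_i}$. By (\ref{strength}), the coupling strengths are at least $Rq^i$ with $R=b_k/4$.

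On $\Z^d$, let $D^{(i)}$ be a cube of side $2^iL$. By (\ref{eucl}), its $2^d$ translates in $D^{(i+1)}$ are coupled with strength at least
\[
K^{-1}(2^iL)^d(2^{i+1}L)^{-d-\gamma}=Rq^i,\qquad R=K^{-1}2^{-d-\gamma}L^{-\gamma},\quad q=2^{-\gamma}.
\]

Suppose that $\theta(\delta_c)>0$. Put $r=\theta(\delta_c)/2$, $\eps=q/32$ and $\lambda=\eps rR/3$. Then $\lambda$ is a fixed multiple of $b_k$ or of $L^{-\gamma}$, respectively. By Proposition \ref{Pdense} we can fix $k$ or $L$ so large that, for $\delta=\delta_c$,
\[
P\big(|C_{D^{(0)},\lambda}|<r|D^{(0)}|\big)<\eps .
\]
By continuity the same holds for some $\delta>\delta_c$. For this $\delta$, (\ref{FK}) and Proposition \ref{Pfinite} give $\theta(\delta)>0$, a contradiction.
\end{proof}

\subsection{Merging of infection paths}\label{merge}

A time interval is \emph{crossed} in $B_k$ if some path in $B_k$ runs through all of it. It is \emph{tied} in $B_k$ if, for any two such paths, some path in $B_k$ leads from the starting point of the first to the end point of the second. An interval that contains a tied interval is tied, as one sees by splicing paths.

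Related coupling events are used in the study of extinction times \cite{MMVY}. We bound their probability by comparing the number of pivotal arrows with the fluctuation of the total number of arrows, an idea that goes back to \cite{AKN}. Assume that all $\alpha_j$ are positive, and put
\[
a_k=\min_{1\le j\le k}\alpha_jN^{-j},\qquad h_k=N^{6k}/a_k .
\]

\begin{lemma}\label{Ltied}
For every $\delta>0$ and $k\ge1$, an interval of length $t$ fails to be tied in $B_k$ with probability at most $2^{-\lfloor t/h_k\rfloor}$.
\end{lemma}

\begin{proof}
Disjoint time intervals are independent, so it suffices to treat $[0,h]$ with $h=h_k$. Let $n=N^k$. Split the arrows inside $B_k$ into a family with rate $a_k$ for each ordered pair of distinct sites and an independent remainder. Let $\mathcal N$ be the number of arrows of the first family in $[0,h]$. Its variance is at most $a_kn^2h$.

Fix $x,y\in B_k$, and let $f$ indicate that a path in $B_k$ leads from $(x,0)$ to $(y,h)$. Let $F_{xy}$ be the event that $f=0$, although some crossing path starts at $(x,0)$ and some crossing path ends at $(y,h)$. On $F_{xy}$, at almost every time these two paths are at different sites, and adding an arrow from the first to the second changes $f$ to $1$. Adding an arrow never decreases $f$. So Lemma \ref{Amecke} gives
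\[
a_kh\,P(F_{xy})\le{\rm Cov}(f,\mathcal N)\le\tfrac12n\sqrt{a_kh}.
\]
Summing over $x$ and $y$, the interval fails to be tied with probability at most $n^3/(2\sqrt{a_kh})=1/2$.
\end{proof}

\subsection{Survival at criticality}\label{surv}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} gives $\delta_c>0$. By (\ref{fast}) there is a $k_1\ge1$, depending only on the rates, such that for all $k\ge k_1$
\begin{equation}\label{large}
\begin{gathered}
\alpha_{k+1}\le N^{-9Nk}\alpha_k,\qquad b_k\le2\alpha_{k+1},\\
b_{k+1}\le N^{-9Nk}b_k,\qquad h_k=N^{7k}/\alpha_k .
\end{gathered}
\end{equation}

\emph{Step 1: a bound that holds at $\delta_c$.} If $k\ge k_1$ and $w_k\le1$, then (\ref{recursion}) gives $w_{k+1}\le2^{N+1}N^{-9Nk}\le1$, and so $w_j\le1$ for all $j\ge k$. For $\delta<\delta_c$ this contradicts $w_j\to\infty$. Hence $w_k\ge1$ for all $k\ge k_1$ and $0<\delta<\delta_c$. Each $w_k$ is continuous in $\delta$, so this also holds at $\delta=\delta_c$, which we fix from now on. Using $w_{k+1}\ge1$ in (\ref{recursion}) we obtain
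\[
(1+w_k)^{-1}\le2N^{-9k},\qquad k\ge k_1 .
\]
Let $t_k=1/(N^kb_k)$, and let $p_k$ be the probability that $[0,t_k]$ is not crossed in $B_k$. On that event $Z^{B_k}_{B_k}\le N^kt_k=1/b_k$. Hence (\ref{wk}) gives
\begin{equation}\label{pk}
p_k\le e^2(1+w_k)^{-1}\le2e^2N^{-9k}.
\end{equation}

\emph{Step 2: long crossings.} Put $T_k=kh_{k+1}$. This sequence increases to infinity. Cover $[0,T_k]$ by the intervals
\[
I_j=[\,jt_k/2,\ (j+2)t_k/2\,],\qquad0\le j\le2T_k/t_k .
\]
If each $I_j$ is crossed in $B_k$ and each overlap $I_j\cap I_{j+1}$ is tied in $B_k$, then the crossings can be joined one after another, and $[0,T_k]$ is crossed in $B_k$. Call this last event $U_k$. By Lemma \ref{Ltied},
\[
P(U_k^c)\le\Big(\frac{2T_k}{t_k}+1\Big)\Big(p_k+2^{-\lfloor t_k/(2h_k)\rfloor}\Big).
\]
From (\ref{large}),
\[
\frac{T_k}{t_k}=kN^{8k+7}\frac{b_k}{\alpha_{k+1}}\le2kN^{8k+7},\qquad
\frac{t_k}{h_k}=\frac{\alpha_k}{N^{8k}b_k}\ge\frac12N^{10k}.
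\]
Together with (\ref{pk}), this shows that $\sum_kP(U_k^c)<\infty$.

\emph{Step 3: passing from one level to the next.} Let $W_k$ be the event that $[0,T_k]$ is tied in $B_{k+1}$. By Lemma \ref{Ltied}, $P(W_k^c)\le2^{-k}$. So for some $m\ge k_1$, with positive probability $U_k$ and $W_k$ occur for all $k\ge m$.

We claim that on this event, for each $k\ge m$, some path in $B_k$ leads from $B_m\times\{0\}$ to time $T_k$. For $k=m$ this is $U_m$. Suppose that such a path exists for $k$ and starts at $(x,0)$. By $U_{k+1}$, a second path crosses $[0,T_{k+1}]$ in $B_{k+1}$; let $y$ be its position at time $T_k$. By $W_k$, a path in $B_{k+1}$ leads from $(x,0)$ to $(y,T_k)$. Continuing it along the second path proves the claim for $k+1$.

Thus $\xi^{B_m}$ survives with positive probability. That probability is at most $N^m\theta(\delta_c)$, so $\theta(\delta_c)>0$.
\end{proof}

\subsection{The block level picture}\label{picture}

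We close with an informal description, which is not used above. When $b_{k+1}/b_k$ is small, a $k$-block relaxes long before the next immigrant arrives. It then behaves like a single site that is either vacant or in a metastable occupied state. In this regime (\ref{recursion}) should be an equality up to a bounded factor. The solutions that grow as fast as $\exp(cN^k)$ are separated from those that collapse by
\[
w_k^*\asymp\prod_{j\ge k}(b_j/b_{j+1})^{N^{k-j-1}},
\]
and this product is finite precisely under (\ref{crit2}).

At the critical point one expects $w_k\asymp w_k^*$, and a fraction of order $1/w_k^*$ of the density is then lost at level $k$. For regularly decaying rates we therefore conjecture that the critical process survives if and only if $\sum_k1/w_k^*<\infty$. For $\alpha_k=(k!)^{-s}$ this would put the border at $s=N-1$. We have not proved this.

\section{Appendix}

\subsection{Finite blocks}

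\begin{lemma}\label{Acont}
For finite $D$ and $\lambda>0$, (\ref{FK}) holds, and the law of $C_{D,\lambda}$ is continuous in $\delta>0$.
\end{lemma}

\begin{proof}
The set $C_{D,\lambda}$ avoids $A$ exactly when $\xi^{A,D}$ meets no mark. This gives the first formula in (\ref{FK}), and the second follows by conditioning on the first jump. With $\Psi_{D,\lambda}(\emptyset)=1$, the second formula is a linear system for the values at nonempty sets. Its matrix is strictly diagonally dominant and depends continuously on $\delta$, so the solution is continuous in $\delta$. The avoidance function determines the law by inclusion--exclusion.
\end{proof}

\subsection{Two facts on the graphical representation}

\begin{lemma}\label{Alln}
Along any sequence of finite sets $D$ with $|D|\to\infty$, we have $|V\cap D|/|D|\to\theta(\delta)$ in probability.
\end{lemma}

\begin{proof}
Attach to each site its recoveries and its outgoing arrows, recorded by their displacements. These data are i.i.d.\ over the sites. The indicators of $\{x\in V\}$ are the translates of one measurable function of the data. Approximate this function in $L^1$ by a bounded function of the data at finitely many sites. The average over $D$ of the translates of the approximation has variance $O(1/|D|)$, and the claim follows.
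\end{proof}

The last lemma is a special case of the Mecke equation \cite[Theorem 4.1]{LP}.

\begin{lemma}\label{Amecke}
Let $\omega$ be a Poisson process with finite intensity measure $\mu$ and with $\mathcal N$ points. Let $f$ be a bounded measurable function of $\omega$ and of independent randomness. Then
\[
{\rm Cov}(f,\mathcal N)=\int\E\big[f(\omega\cup\{z\})-f(\omega)\big]\,\mu(dz).
\]
\end{lemma}

\end{document}
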